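# Exchange without superflow in a dense dipole-blockaded gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional bosons with a softened dipolar repulsion have a normal droplet phase in the thermodynamic limit. For any cutoff and at high density $n$, the superfluid fraction vanishes and the one-body density matrix decays exponentially once the temperature exceeds $2(\ln n)^{10}$. The degeneracy temperature, by contrast, is of order $n$. Well between these two scales, almost all particles sit in droplets and take part in long exchange cycles, yet the cycles stay within a distance that does not grow with $n$. The theorem covers a general class of potentials that are flat at the origin, and in three dimensions it excludes Bose condensation.

---

Compressing a Bose gas is ordinarily a way to make it superfluid, since the transition follows the degeneracy temperature. Rydberg-dressed atoms appear to be an exception. Following the mean-field work of Henkel *et al.* [1], Cinti *et al.* [2] simulated bosons whose dipolar repulsion levels off at short distance. They found a crystal of droplets that is supersolid at low temperature. At higher temperature or density, exchanges remain inside single droplets and bulk superflow is lost. Later simulations of related models support this picture [3,4].

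The rigorous results known to us do not reach this regime. Clustering and density modulation have been proved for classical particles [5] and in Gross–Pitaevskii theory [6]. For the many-body Hamiltonian, condensation was recently proved in the dilute hard-sphere gas [7]. Upper bounds on the transition temperature [8] concern dilute gases at negative chemical potential, and they stop near the degeneracy temperature. Droplets form at large positive chemical potential.

In this Letter we prove that the superfluid transition temperature of the model of Ref. [2] grows at most like a power of the *logarithm* of the density. We also prove that droplets and long exchanges persist far above this bound. No mean-field approximation is made, and all estimates are uniform in the volume. We do not prove crystalline order, or the existence of the supersolid below the bound.

Measure lengths in units of the cutoff $a$ and energies in units of $\hbar^2/ma^2$. The potential of Ref. [2] is then
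$$v(r)=g\min(1,r^{-3}),\tag{1}$$
with $g=1/R_c$ and $n=(R_c/r_s)^2$ in their notation. More generally, let $d=2$ or $3$, and let $v(r)\ge0$ be continuous, nonincreasing and integrable over $\mathbb R^d$. We require one of two flatness conditions:

- **(a)** For some $r_0>0$, $v(r)=v(0)$ exactly when $r\le r_0$.
- **(b)** $v$ is $C^1$, $v'(r)<0$ for $r>0$, and $v(0)-v(r)=o(r^2)$. In this case set $r_0=0$.

The grand-canonical Hamiltonian in a periodic box of side $L$ is
$$H=\sum_i\Big(-\tfrac12\nabla_i^2-\mu\Big)+\sum_{i<j}v_L(x_i-x_j),\tag{2}$$
where $v_L$ is the periodized potential. Put $\beta=1/T$, $Z=\mathrm{Tr}\,e^{-\beta H}$ and $\Xi=\max(\mu,T)$. The constants $C,c,T_0,L_0$ are positive and depend only on $v$ and $d$.

**Theorem 1.** *Suppose that $L\ge L_0$, $T\ge T_0$ and*
$$T\ge(\ln\Xi)^{10}.\tag{3}$$

1. *The one-body density matrix obeys $\langle\psi^\dagger(x)\psi(y)\rangle\le\Xi^{\,C-c|x-y|}$.*
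2. *The probability that an exchange cycle meets a given unit ball and reaches distance $r$ from its centre is at most $\Xi^{\,C-cr}$.*
3. *The winding number obeys $\langle\mathbf W^2\rangle\le\Xi^{\,C-cL}$.*

The superfluid density is $TL^{2-d}\langle\mathbf W^2\rangle/d$ [9], so it vanishes as $L\to\infty$.

**Theorem 2.** *Suppose that $\nabla^2v\le Cv$ as a distribution, $L\ge L_0$, $T\ge T_0$ and $T^{d/2}\le c\mu$.*

1. *The density satisfies $c\mu\le n\le C\mu$.*
2. *The mean number of exchange cycles per unit volume is at most $C(\mu^{3d/(2d+4)}+T^{d/2})$.*
3. *Assume also (3). There are constants $\epsilon>0$, $r_1>r_0$ and a number $N_*\le CT\ln\mu$ with the following property. Call a point* crowded *if at some imaginary time at least $N_*$ particles lie within $\epsilon$ of it. On average, all but a fraction $CT\ln\mu/\mu$ of the particles sit at crowded points. The probability that a chain of crowded points with steps at most $r_1$ starts in a given unit ball and has end-to-end distance at least $r_0+1$ is at most $1/\mu$.*

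For the potential (1), consider the window $2(\ln n)^{10}\le T\ll n/\ln n$. Almost all particles then belong to droplets less than two cutoff radii across, separated by more than one. The fraction of particles in cycles of length at most $j$ is below $Cj(n^{-1/4}+T/n)$, and there is no superflow.

The proof starts from a classical observation. For (1), take three points with $|x_1-x_2|,|x_2-x_3|\le1<|x_1-x_3|$. The charges $(1,-2,1)$ placed on them have negative energy. This is the mechanism of the Motzkin–Straus theorem [10] and of clustering in classical energy minimizers [5,11]. We apply it to pieces of world lines. A line that lingers near such a triple is suppressed by it, and a line that hurries through pays in kinetic energy.

We use Ginibre's representation [12], $Z=\int d\mathbb Q\,e^{-U}$. Here $\mathbb Q$ is the measure on Brownian loops wound around the time circle of length $\beta$, with a factor $e^\mu$ per unit duration, and $U\ge0$ is the time integral of the pair energy. Inserting *sources* $\psi^\dagger(f)$ and *sinks* $\psi(f)$ at given times adds open lines, summed over all pairings and durations. At equal times sources act first, so open lines of zero length are allowed. The *weight* of a set of configurations is its integral of $e^{-U}$, divided by $Z$. Write $\chi_z(x)=e^{-|x-z|}$.

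**Lemma 1.** *Add to $H$ any external potential of modulus at most one. The mean number of particles in a unit ball is at most $C(\Xi+T^{(2+d)/4})\le C\Xi^{5/4}$.*

*Proof.* Take a small ball $B$ with $v\ge c$ on $B-B$. Let $0\le u\le1$ be smooth, equal to one on $B$, and supported inside a unit cube with plane-wave basis $e_k$. Put $A_k=\psi(ue_k)$ and $n_k=\langle A_k^\dagger A_k\rangle$.

The energy–entropy inequality [13] states that
$$\beta\langle A^\dagger[H,A]\rangle\ge\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}.$$
Apply it to $A_k$, use $\langle A_kA_k^\dagger\rangle\le n_k+1$, and sum over $k$:
$$\tfrac12\sum_kk^2n_k+c\langle N_B(N_B-1)\rangle\le C\Xi\bar N+T\sum_kn_k\ln(1+1/n_k).$$
Here $\bar N$ is the supremum of $\langle N_B\rangle$ over the position of $B$. Bound $n_k\ln(1+1/n_k)$ by $1$ for $k^2\le T$, and by $Cn_k^{2/3}$ otherwise. The last term then exceeds the first by at most $CT^{1+d/2}$. Hence $\bar N^2\le C\Xi\bar N+CT^{1+d/2}$. ∎

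Let $S$ be a set of centres with at most three in any unit ball, and put $\chi=\sum_{z\in S}\chi_z$. Integrating Lemma 1 over the coupling constant gives
$$\mathrm{Tr}\exp\Big[-\beta\Big(H-C\Xi^{-2}\sum_i\chi(x_i)\Big)\Big]\le e^{C'|S|}Z.\tag{4}$$

We also need a trace inequality. Let $P$ be a product of bounded operators $A_\alpha$ and of propagators of total duration $\beta$. Suppose that the generators, which may depend on time, have real part at least $H_0$. Then
$$|\mathrm{Tr}\,P|\le\prod_\alpha\|A_\alpha\|\ \mathrm{Tr}\,e^{-\beta H_0}.\tag{5}$$
To see this, let $E_1\le E_2\le\dots$ be the eigenvalues of $H_0$. On the $j$th antisymmetric power of the Hilbert space, the generators have real part at least $E_1+\dots+E_j$. The product of the $j$ largest singular values of $P$ is therefore at most $\prod_\alpha\|A_\alpha\|^j\,e^{-\beta(E_1+\dots+E_j)}$. Weyl's majorization inequality [14] gives (5).

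**Lemma 2.** *Insert $k$ sources and sinks at arbitrary times, with functions $\chi_z$, $z\in S$, and at most $\Xi^2$ insertions per centre. The total weight is at most $\Xi^{Ck}$.*

*Proof.* We may assume $|S|\le k$. Let insertion $\alpha$ have time $t_\alpha$ and function $\chi_\alpha$, and put $N_\alpha=\sum_i\chi_\alpha(x_i)$. In the manner of Ref. [15], conjugate at time $t$ by $\exp\sum_i\phi(x_i,t)$, where
$$\phi(x,t)=\Xi^{-5}\sum_\alpha\chi_\alpha(x)\,\mathrm{frac}\big[(t-t_\alpha)/\beta\big].$$
Between insertions the generator has real part
$$H-\sum_i\big(\partial_t\phi+\tfrac12|\nabla\phi|^2\big)(x_i)\ \ge\ H-C\Xi^{-2}\sum_i\chi(x_i).$$
Because $\phi$ drops at $t_\alpha$, a source becomes $\psi^\dagger(e^{\phi}\chi_\alpha)e^{-\Xi^{-5}N_\alpha}$, and a sink becomes $\psi(e^{-\phi}\chi_\alpha)e^{-\Xi^{-5}N_\alpha}$. Both have norm at most $C\Xi^{5/2}$, since $\psi^\dagger(f)\psi(f)\le N_\alpha\int f^2/\chi_\alpha$. Apply (5) and (4). ∎

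Flatness enters only through the next lemma.

**Lemma 3.** *For each $\varrho>r_0$ there are $r>r_0$ and an integer $s$ with the following property. Every chain with steps at most $r$ and end-to-end distance at least $\varrho$ contains points $x_i$, at mutual distances at least $1/s$, for which some nonzero integers $\sigma_i$ satisfy*
$$\sum_i|\sigma_i|\le s,\qquad\sum_{i,j}\sigma_i\sigma_j\,v(x_i-x_j)\le-2.\tag{6}$$

*Proof.* Suppose this fails for $r=r_0+1/s$ and every $s$. Start the offending chains at the origin and stop them on reaching distance $\varrho$. A subsequence converges in Hausdorff distance to a compact set $X$ of diameter at least $\varrho$.

The kernel $v(x-y)$ is positive semidefinite on $X$. Otherwise a negative direction could be chosen rational, scaled to integers, and transferred to the chains by continuity. Cauchy–Schwarz now gives, for $x,y,z\in X$,
$$|v(x-z)-v(y-z)|^2\le2v(0)\,[v(0)-v(x-y)].$$

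In case (a), this makes the relation $|x-y|\le r_0$ transitive on $X$.

In case (b), suppose that distinct $y_j\in X$ tend to $x$, with $(y_j-x)/|y_j-x|\to e$. The inequality forces $(z-x)\cdot e=0$ for all $z\in X$. This is false for $z=y_j$ with $j$ large, so $X$ is finite.

In both cases $X$ consists of finitely many compact parts of diameter at most $r_0$, separated by more than $r_0$. For large $s$ the chains cannot cross these gaps. Thus $X$ has a single part, contradicting $\varrho>r_0$. ∎

Apply Lemma 3 with $\varrho=r_0+1$, and call the resulting step $r_1$; we may take $r_1\le r_0+1$. Apply it again with $\varrho=r_2=(r_0+r_1)/2$, and let $s$ be the larger of the two integers. Choose $\epsilon<1/(20s)$ so that $v$ changes by at most $1/(24s^2)$ when its argument moves by $10\epsilon$. Put $R=10(r_0+2)$. Choose $L_0>10R$ so that $|v_L-v|\le1/(24s^2)$ at distances up to $2R$.

The remaining scales depend on $\Lambda=\ln\Xi$ and on a large constant $A$:
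$$\ell=\Lambda^{-13/4},\qquad q_1=\lceil AT\Lambda\rceil,\qquad q_2=\lceil\sqrt{AT\Lambda}\,\rceil,\qquad N_*=sq_1,$$
$$k_\ell=\Big\lfloor\frac{\epsilon}{10\ell}\Big\rfloor,\qquad Q=\Big\lceil\frac{3(sq_2+1)}{k_\ell}\Big\rceil,\qquad N_0=\frac{3N_*}{k_\ell}.$$
We choose $A$ first and $T_0$ afterwards, so that $\Xi$ is large.

Divide the time circle into slices of length $\tau=\beta/\lceil\Xi\rceil$. A *link* is the part of a world line in one slice. A *piece* is a string of consecutive links, and its *core* is the piece without its first and last links. Fix a spatial net of mesh $\ell/10$. A *station* is a ball of radius $R$. It may be of the following types, where all pieces lie inside the station and all balls are centred on the net.

- **(J)** A link of diameter at least $\ell/10$ meets it.
- **(S1)** There are points $x_i$, more than $10\epsilon$ apart, with integers satisfying (6) with $-1$ in place of $-2$. Each ball $B(x_i,5\epsilon)$ contains $|\sigma_i|q_1$ pieces of duration $\beta$ with a common starting time.
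- **(S2)** As in (S1), but each ball contains one piece of duration $|\sigma_i|q_2\beta$.
- **(F1)** A core stays in a ball of radius $5\epsilon$, lasts at most $\beta$, and advances at least $\epsilon$ along a coordinate direction.
- **(F2)** A core stays in a ball of radius $2\ell$, lasts at most $Q\beta$, and advances at least $\ell/3$ along a coordinate direction. The time-averaged number of particles in that ball is at most $N_0$.

**Lemma 4.** *Suppose that no open line ends in a given station. The station has one of these types if either of the following holds.*

- *(i) The concentric ball of radius $R/2$ contains a chain of crowded points with steps at most $r_1$ and end-to-end distance at least $r_0+1$.*
- *(ii) A world line passes within distance one of the centre and leaves the station.*

*Proof.* Assume the station is not of type (J), so that all links meeting it are short. Moving points to the net then preserves the inequalities in the definitions.

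In case (i), Lemma 3 supplies crowded points $x_i$. At each of them take $|\sigma_i|q_1$ of the particles that make it crowded. Follow these for a time $\beta$, starting at the beginning of the slice. If all stay within $4\epsilon$ of their $x_i$, the type is (S1). Otherwise stop an escaping particle at the end of the slice in which it escapes. Its core moves by at least $2\epsilon$, and the type is (F1).

In case (ii), take an arc of the line inside the ball of radius $R/2$, running from near the centre to the boundary. Suppose first that every subarc free of crowded points has diameter below $r_2$. Cut the arc into parts of diameter below $(r_1-r_2)/2$, and pick a crowded point in each part that has one. The resulting chain has steps at most $r_1$ and end-to-end distance at least $R/2-1-2r_1$. This is case (i).

Otherwise Lemma 3 supplies uncrowded points $x_i$ on the line. If after each $x_i$ the line stays within $\epsilon$ of it for a time $(sq_2+1)\beta$, the type is (S2).

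If not, the line leaves some $B(x_i,\epsilon)$ within that time. For $1\le j\le k_\ell$, let $y_j$ be its first point after $x_i$ at distance $5j\ell$ from $x_i$. Follow it from $y_j$ until it has moved by $\ell$. These time intervals are disjoint. The balls of radius $2\ell$ about the net points nearest to the $y_j$ are also disjoint, and they lie in $B(x_i,\epsilon)$.

Since $x_i$ is not crowded, fewer than a third of these balls have mean occupation above $N_0$. Fewer than a third of the intervals last longer than $Q\beta$. For any remaining $j$, the links meeting that interval form a piece of type (F2). ∎

We now show that every type is costly.

**Lemma 5.** *Allow either no open line, or one whose source and sink are indicator functions of unit balls. Let $S$ be a set of stations separated by gaps of at least one. The weight of the configurations in which all of them have a given type is at most $\Xi^{\,C_0-(C_0+2)|S|}$, for a constant $C_0$.*

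*Proof.* We show that the weight is at most $\Xi^{C_0(1+|S|)-K|S|}$, where $C_0$ is independent of $A$ and $K$ is as large as we wish. Taking $K=2C_0+2$ then proves the lemma.

*Detaching the pieces.* Fix the net points, charges, starting times, durations and directions. There are at most $\Xi^C$ choices per station. Bound the indicator of the event by the number of ordered choices of pieces; these have no links in common.

By the Markov property, this sum over choices can be rewritten as follows. Each piece is integrated against Wiener measure, with a free starting point and a factor $e^\mu$ per unit duration. The rest $\eta$ of the configuration is integrated with a point sink at the start of each piece and a point source at its end.

Now integrate out the two end links of each piece. Their interactions may be dropped because $v\ge0$, and $e^{\mu\tau}\le e$. Each link leaves a heat kernel bounded by $C\tau^{-d/2}$. Its outer end lies in the station, where $1\le e^R\chi_z$. At a cost $\Xi^C$ per piece, the cores are thus detached from $\eta$, and the new sources and sinks of $\eta$ have functions $\chi_z$.

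*Type (J).* For a link $\omega$, let $j(\omega)$ be the largest number of disjoint time intervals over each of which it moves by at least $\ell/10$. Its diameter is at most $j+1$. If $j\ge1$, it meets at most $2j$ stations.

By the strong Markov property, Brownian motion makes $j$ moves of size $\ell/20$ within time $\tau$ with probability at most $(Ce^{-c\ell^2/\tau})^j$. Split the link at its midpoint, write $F_1F_2\le(F_1^2+F_2^2)/2$ for functions of the two halves, and bound the heat kernel of the unused half by its maximum. For links from $x$ to $y$ that meet the station at $z$, this gives, with a smaller $c$,
$$\int dW_{xy}(\omega)\,e^{c\ell^2j(\omega)/\tau}\le C\tau^{-d/2}\chi_z(x)\chi_z(y).$$

Choose a minimal family of long links that together meet every station of $S$. Each meets a station that no other does, so the family is labelled by a subset of $S$. Moreover $\sum j(\omega)\ge|S|/2$. Remove these links and apply Lemma 2. The weight is at most $\Xi^{C(1+|S|)}e^{-c\ell^2|S|/2\tau}$, and $\ell^2/\tau\gg\Lambda$.

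*Types (S1) and (S2).* Write $q$ for $q_1$ or $q_2$. Treat one station at a time, holding $\eta$ and all cores in the other stations fixed. Let $\omega_+$ denote the cores in balls with $\sigma_i>0$, and $\omega_-$ the others. Put
$$F_\pm=\int d\omega_\pm\,e^{-U(\omega_\pm|\text{fixed})},$$
which includes only their interaction with the fixed part. The integral over the cores is at most $e^{-U_0}F_+F_-$, where $U_0$ is a lower bound on their energy among themselves.

Let $I_\pm$ be the fully interacting integral over *two* copies of $\omega_\pm$, with $\omega_\mp$ absent. Let $U_\pm$ be an upper bound on the energy of these copies among themselves. Then $F_\pm^2\le e^{U_\pm}I_\pm$, and so
$$e^{-U_0}F_+F_-\le\tfrac12(I_++I_-)\exp\big[-U_0+\tfrac12(U_++U_-)\big].\tag{7}$$

Ball $i$ holds $|\sigma_i|q$ of the chosen particles at all times, apart from the missing end links. With $v_{ij}=v(x_i-x_j)$, our choice of $\epsilon$ and $L_0$ allows
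$$U_0=\frac{\beta q^2}2\Big[\sum_{i,j}|\sigma_i\sigma_j|v_{ij}-\frac1{12}-o(1)\Big],$$
$$\frac{U_++U_-}2=\frac{\beta q^2}2\Big[2\sum_{\sigma_i\sigma_j>0}\sigma_i\sigma_jv_{ij}+\frac16\Big].$$
The term $o(1)=O(1/q+1/\Xi)$ accounts for self-pairs and missing links. Since $\sum\sigma_i\sigma_jv_{ij}\le-1$, the exponential in (7) is at most $e^{-\beta q^2/4}$.

After treating all stations, regard every core as an open line with its own source and sink. Dropping the confinement and summing over all pairings only increases the weight, so Lemma 2 applies. The factor per station is at most
$$\Xi^{Csq_1}e^{-\beta q_1^2/4}\quad\text{for (S1)},\qquad\Xi^{Cs}e^{-\beta q_2^2/4}\quad\text{for (S2)}.$$
Both are below $\Xi^{-K}$ when $A$ is large.

*Types (F1) and (F2).* We treat these together. The core in station $z$ stays in a ball $D_z$, lasts at most $Q'\beta$, and advances at least $h$ along a unit vector $e_z$. Let $\bar N_z$ be the time-averaged number of particles of $\eta$ in $D_z$. Let $F_z(\eta)$ be the integral over the core, keeping only its interaction with $\eta$. In case (F2), include the indicator of $\bar N_z\le N_0$ in $F_z$.

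For an integer $p\ge1$, Hölder's inequality gives
$$\int d\mathbb Q\,e^{-U(\eta)}\prod_zF_z\le\Big(\int d\mathbb Q\,e^{-U(\eta)}\Big)^{1-1/p}\Big(\int d\mathbb Q\,e^{-U(\eta)}\prod_zF_z^p\Big)^{1/p}.\tag{8}$$
The first integral is controlled by Lemma 2. The second contains $p$ copies of each core. Choose $\theta,\theta'\ge0$ with
$$e^{-\theta}+e^{-\theta'}\le1+\Xi^{-3},\tag{9}$$
and put $\kappa=h/(Q'\beta)$. Multiply the integrand by the following factors, each of which is at least one.

- The factor $\exp[C\beta p^2Q'^2|S|-U(\text{copies})]$. The bound on the energy of the copies holds because $v$ is monotone and integrable and the stations are separated.
- For each station, $\exp[\theta'(N_0-\bar N_z)]$. We take $\theta'=0$ in case (F1).
- For each copy with advance $\Delta$ and duration $t$, the factor $\exp[\kappa(\Delta-h)+(\theta T+\kappa^2/2)(Q'\beta-t)]$.

Apart from constants, the result is one term of the Feynman–Kac expansion of a Bose mixture. The original species feels a potential $\theta'T$ in each $D_z$. The copies in $D_z$ form a new species, with Dirichlet boundary conditions and one-body operator
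$$-\tfrac12\nabla^2+\kappa\,e_z\cdot\nabla+\theta T-\mu.$$
All particles interact through $v_L$. We restrict each new species to at most $2pQ'$ particles. Its sources and sinks, with function $1_{D_z}$, then have norm at most $C\sqrt{pQ'}\le\Xi$ for the parameters chosen below.

Repeat the proof of Lemma 2 on this larger space. The drift is anti-Hermitian, so it drops out of $H_0$ in (5). In the loop expansion of $\mathrm{Tr}\,e^{-\beta H_0}$, consider a loop that stays in $D_z$ and winds $j$ times. It may belong to either species, and so carries the factor
$$e^{-\theta j}+e^{-\theta'j}\le(1+\Xi^{-3})^j.$$
Every other loop carries a factor at most one. The trace is therefore bounded by (4).

Collecting constants in (8), the weight is at most $\Xi^{C(1+|S|)}e^{-\Gamma|S|}$, where
$$\Gamma=\frac{h^2T}{2Q'}-\theta Q'-\frac{\theta'N_0}p-\frac{CpQ'^2}T.\tag{10}$$

For (F1), take $h=\epsilon$, $Q'=p=1$, $\theta=3\Lambda$ and $\theta'=0$. Then $\Gamma\ge cT\gg\Lambda$.

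For (F2), take $h=\ell/3$, $Q'=Q$, and
$$\theta=\Lambda^{-9/8},\qquad\theta'=2\ln\Lambda,\qquad p=\lceil\Lambda^{13/8}\sqrt T\,\rceil.$$
These satisfy (9). Up to $A$-dependent constants, $Q$ is $\ell\sqrt{T\Lambda}$ and $N_0$ is $\ell T\Lambda$. The first term of (10) is thus of order $\ell\sqrt{T/\Lambda}$, which is at least $\Lambda^{5/4}$ by (3). The other three terms are smaller by factors of order $\Lambda^{-1/8}$, $\Lambda^{-1/8}\ln\Lambda$ and $\Lambda^{-1/8}$. Again $\Gamma\gg\Lambda$. ∎

*Proof of Theorem 1.* We use a Peierls argument. Take an arc of world line from the unit ball about $z_0$ to distance $r$ from $z_0$. Given $z_i$, find the last point of the arc within distance $3R$ of $z_i$. Let $z_{i+1}$ be a nearest point of a fixed net of unit mesh.

This produces $j=\lfloor r/4R\rfloor$ stations whose centres are at least $3R-1$ apart. There are at most $C^j$ possible sequences. Discard the stations, at most two, that meet the supports of the source and sink. By Lemma 4, at least a fifth of the others share a type. Lemma 5 bounds the total weight by
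$$5(2C)^j\,\Xi^{\,C_0-(j-2)/5}\le\Xi^{\,C'-cr}.\tag{11}$$
With no open line, this is statement 2.

For statement 1, integrate out the first and last links of the open line from $x$ to $y$. Since $1/\tau\ge\Xi$, the heat kernel from $x$ is at most $\sum_z\Xi^{C-|x-z|}1_{B(z,1)}$, summed over the unit net. The same holds at $y$. Apply (11) to each pair of balls and sum.

For statement 3, a winding loop reaches distance $L/2$ from any of its points. Hence $\mathrm{Prob}(\mathbf W\ne0)\le CL^d\,\Xi^{C-cL}$. The factor $e^{\pm W_1/\Xi L}$ corresponds to a constant imaginary vector potential. This lowers the real part of $H$ by $N/(2\Xi^2L^4)$. By (5) and Lemma 1, $\langle e^{\pm W_1/\Xi L}\rangle\le C$, and likewise for the other components. So $\langle|\mathbf W|^4\rangle\le C(\Xi L)^4$, and Cauchy–Schwarz completes the proof. ∎

*Proof of Theorem 2.* Minimize $\frac12\iint v_L\,d\nu\,d\nu-\mu\int d\nu$ over positive measures $\nu$. By scaling, the minimum is $-e_*\mu^2L^d$, and a minimizer has mass $2e_*\mu L^d$. A uniform trial measure gives $e_*\ge c$, and the positivity of $v$ near the origin gives $e_*\le C$.

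Smooth a minimizer with the heat kernel for a time $t=\mu^{-1/2}$, and use the result as the density of a coherent state. Its kinetic energy is at most $C\mu L^d/t$. Since $\nabla^2v\le Cv$, smoothing multiplies the interaction energy by at most $e^{Ct}$. The ground-state energy therefore obeys
$$E_0\le L^d\big(-e_*\mu^2+C\mu^{3/2}\big).\tag{12}$$

Let $Z_2\ge Z$ be the partition function of two boson species with the same Hamiltonian (2). The definition of $e_*$ gives $H\ge\sum_i(1-\frac12\nabla_i^2)-e_*(\mu+C)^2L^d$. Consequently, for $\mu\ge0$ and $T'\ge1$,
$$\ln Z_2(T')\le L^d\big[e_*(\mu+C)^2/T'+CT'^{d/2}\big].\tag{13}$$

By convexity, $\mu nL^d\ge T\ln Z(\mu)-T\ln Z(0)$. Using (12), and (13) at zero chemical potential, we get $n\ge c\mu$. Lemma 1 gives $n\le C\mu$. This proves statement 1.

Each loop can belong to either species, so $Z_2/Z=\langle2^{\#\text{cycles}}\rangle$, as in Tóth's representation [16]. The nodeless bosonic ground state is also the absolute ground state, so the two-species spectrum lies above $E_0$. Hence $Z_2(T)e^{E_0/T}$ increases with $T$. For $T'\ge T$, Jensen's inequality, (12) and (13) give
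$$\langle\#\text{cycles}\rangle\ln2\le\ln Z_2(T')+E_0/T'\le CL^d\big(\mu^{3/2}/T'+T'^{d/2}\big).$$
Choosing $T'=\max(T,\mu^{3/(d+2)})$ proves statement 2.

Finally, cover the box by cubes of diameter below $\epsilon$. A particle at an uncrowded point lies in a cube with fewer than $N_*$ particles, so there are at most $CN_*L^d$ such particles. The bound on chains follows from Lemma 4(i) and Lemma 5 with a single station. ∎

To summarize, the dense dipole-blockaded gas has a normal phase of droplets with long internal exchanges, of the kind first seen numerically in Ref. [2]. At fixed $R_c$, any superfluid or supersolid phase lies below a temperature of order $\ln^{10}(1/r_s)$, whereas the degeneracy temperature is of order $r_s^{-2}$.

We close with the range of validity. The sharp cutoff in (1) is not essential. Both theorems hold for the dressed potential $g/(1+r^3)$ in two dimensions. They also hold for $g/(1+r^6)$ and $g\min(1,r^{-6})$ in two and three dimensions, where Theorem 1 rules out condensation far below the ideal-gas critical temperature. The discontinuous step potential is not covered.

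The constants are not explicit, so the results are asymptotic and say nothing quantitative about droplets of ten particles. We do not expect the bound (3) to be sharp, since simulations are consistent with a transition temperature that falls exponentially with $\mu$ [3]. Whether the ground state of (1) is insulating at high density is not settled here.
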